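\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Splash Singularities for g-SQG Patches]{Splash Singularities with Regular Boundaries for g-SQG Patches in an External Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that SQG patches carried by an additional smooth incompressible flow can collide in finite time while their boundaries stay bounded in $C^k$, for any prescribed $k$. For the generalized SQG equation with parameter $\alpha\in(0,1)$, we construct such splashes with bounded $C^s$ norms for every $s<\frac1{1-2\alpha}$ if $\alpha<\frac12$, and for every $s$ if $\alpha\ge\frac12$. The no-splash theorem of Jeon and Zlato\v s allows such external flows. In this setting its regularity exponent is therefore optimal, and a splash with bounded $C^{1,1}$ norms is possible exactly when $\alpha>\frac14$.
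\end{abstract}
\maketitle

\section{Introduction}

The \emph{generalized surface quasi-geostrophic (g-SQG) equation} in an external flow is
\begin{equation}\label{1.1}
\partial_t\omega+(u+v)\cdot\nabla\omega=0,\qquad u:=\nabla^\perp(-\Delta)^{-1+\alpha}\omega,
\end{equation}
on $\R^2$. Here $\alpha\in(0,1)$, $\nabla^\perp:=(-\partial_y,\partial_x)$, and $v$ is a given divergence-free vector field. With $v=0$, the value $\alpha=\frac12$ gives the SQG equation \cite{CMT}, and the endpoint $\alpha=0$ gives the 2D Euler equation. We consider \emph{patch solutions}, which are linear combinations of characteristic functions of moving domains with disjoint boundaries. Their local theory was developed in \cite{Rod,Gan,CCCGW,KYZ,GP}, among other works.

A patch solution can break down in two ways: a boundary may lose regularity, or pieces of the boundaries may touch. Loss of regularity is known for small $\alpha$ on the half-plane \cite{KRYZ,GP} and for initially touching patches on the plane \cite{JZ2}. It is also known for an unbounded front when $\alpha\in(\frac78,1)$ \cite{GSP}. The collisions computed in \cite{CFMR} come with blow-up of the curvature. A touch during which the boundaries remain regular is called a \emph{splash}. Water waves can splash \cite{CCFGG}, but the results on this question for g-SQG patches have been negative. Gancedo and Strain \cite{GS} excluded a splash of two smooth arcs for SQG, and Kiselev and Luo \cite{KL} and Jeon and Zlato\v s \cite{JZ} did so for all $\alpha$. For any number of arcs, \cite[Theorem 1.3]{JZ} states that
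\begin{equation}\label{JZ}
\parbox{0.8\textwidth}{if $\alpha\in(0,\frac14]$, no touch occurs in finite time while the boundaries are bounded in $C^{1,\frac{2\alpha}{1-2\alpha}}$.}
\end{equation}
The proof uses conservation of area and a bound $-m'\le Cm$ for the distance $m(t)$ of the closest arcs. A Lipschitz incompressible $v$ only adds $\|\nabla v\|_\infty$ to $C$, so \eqref{JZ} holds for \eqref{1.1} as well. It is left open in \cite{JZ} whether anything similar is true for $\alpha>\frac14$, and in particular for SQG, even with smoother boundaries.

The main result of this paper is that, with a smooth external flow, splashes do occur. For SQG and all larger $\alpha$, no finite amount of boundary regularity prevents them. For $\alpha\le\frac14$, they occur at every regularity below that in \eqref{JZ}.

Our splash involves four arcs. A thin filament with $\omega=1$ lies just above the $x$-axis, and its mirror image with $\omega=-1$ lies below. Where the two are relatively close they form a jet, which runs off to the left and drains both the filaments and the gap between them. To leading order, the heights of the two upper arcs obey a $2\times2$ system of conservation laws that changes type. We show that it has self-similar solutions closing up like $|x|^s$, for every $s$ in the range above. The key point is that the profile equation never meets a sonic point: along the profile, the characteristic speeds are either complex or directed away from the splash. The same fact lets us correct the profile to all orders by solving regular linear ODEs. The external flow cancels a smooth far field and an error that vanishes to infinite order at the splash.

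Self-similar pinch-off in long-wave models is a classical subject \cite{EF}. Two-front g-SQG equations, including their odd reduction, were studied in \cite{HSZ}, and expansions for thin transition layers in \cite{KR}. Denisov \cite{Den} used a regular external strain to make Euler patches merge in infinite time. The strategy of building a very accurate approximate solution and placing the error in a force is that of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, whose forces are smooth in space uniformly in time, as ours are.

We now give the precise definitions and statements.

\begin{definition}
A vector field $v=\nabla^\perp\Phi$ is an \emph{admissible external flow} on $[0,T)$ if $\Phi\in C^\infty(\R^2\times[0,T))$ is supported in a fixed ball and $\sup_{t\in[0,T)}\|\Phi(\cdot,t)\|_{C^k}<\infty$ for each $k$.
\end{definition}

\begin{definition}
Let $\theta_1,\dots,\theta_N\ne0$. Let $\Omega_1(t),\dots,\Omega_N(t)$ be bounded open sets whose boundaries are pairwise disjoint simple closed curves, with regular parametrizations $z_n\in C^\infty(\mathbb T\times[0,T))$. Put $\omega:=\sum_n\theta_n\mathbf 1_{\Omega_n(t)}$ and $\psi:=(-\Delta)^{-1+\alpha}\omega$. Then $\omega$ is a \emph{smooth patch solution} to \eqref{1.1} on $[0,T)$ if for each $n$,
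\begin{equation}\label{1.3}
\partial_tz_n\cdot(\partial_\vartheta z_n)^\perp=\partial_\vartheta\big[(\psi+\Phi)(z_n(\vartheta,t),t)\big].
\end{equation}
If $s=k+\nu$ with $k\in\mathbb N$ and $\nu\in(0,1]$, then $\|\Omega(t)\|_{C^s}$ denotes the sum of the $C^{k,\nu}$ norms of constant-speed parametrizations of the boundaries.
\end{definition}

The function $\psi$ is smooth along the boundaries (see \eqref{bdry}), and \eqref{1.3} says that they move with the normal component of $u+v$. For $\alpha\ge\frac12$ this component is the usual principal value. Let
\[
s_\alpha:=\frac1{1-2\alpha}\quad\text{if }\alpha<\frac12,\qquad s_\alpha:=\infty\quad\text{if }\alpha\ge\frac12,
\]
so that the space in \eqref{JZ} is $C^{s_\alpha}$.

\begin{theorem}\label{T1}
Let $\alpha\in(0,1)$ and $1<s<s_\alpha$. There are $T,a,C>0$, an admissible external flow, and a smooth patch solution to \eqref{1.1} on $[0,T)$ such that
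\[
\sup_{t\in[0,T)}\|\Omega(t)\|_{C^s}<\infty
\]
and
\[
C^{-1}(T-t)^a\le\operatorname{dist}(\partial\Omega_1(t),\partial\Omega_2(t))\le C(T-t)^a.
\]
The patches $\Omega_1,\Omega_2$ are mirror images with $\theta_1=1=-\theta_2$. If $\alpha>\frac16$, there is no other patch. If $\alpha\le\frac16$, there is one more, which is stationary and contains $\Omega_1$.
\end{theorem}

{\it Remarks.} 1. Together with \eqref{JZ}, this shows that for admissible external flows the exponent $\frac{2\alpha}{1-2\alpha}$ is optimal for each $\alpha\le\frac14$. It also shows that a splash with bounded $C^{1,1}$ norms exists if and only if $\alpha>\frac14$.
\smallskip

2. By \eqref{final} below, the $H^k$ norms of the boundaries stay bounded when $s>k-\frac12$. Hence the $H^3$ regularity criterion of \cite{JZ} fails for \eqref{1.1} when $\alpha>\frac3{10}$, and its $H^k$ version fails for every $k$ when $\alpha\ge\frac12$.
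\smallskip

3. The external flow changes $m'/m$ only by a bounded amount, so it is the patches' own velocity that closes the gap. In particular, for $v=0$ and $s<s_\alpha$, there can be no estimate $-m'\le Cm(1+|\ln m|)$ valid for all configurations with bounded $C^s$ norms and given areas and strengths.
\smallskip

4. We do not prove that one can take $v=0$. The limiting system is elliptic along part of our profile, so small errors can be strongly amplified, and removing the last error would need a further idea. We also do not claim that $v$ is smooth in time at $t=T$.
\smallskip

On the half-plane $\R\times\R^+$, with the Dirichlet Laplacian in \eqref{1.1}, one patch is enough.

\begin{theorem}\label{T2}
Let $\alpha\in(\frac16,1)$ and $1<s<s_\alpha$. On the half-plane there are an admissible external flow tangent to the boundary and a smooth solution with a single patch on some $[0,T)$, such that $\sup_{t<T}\|\Omega(t)\|_{C^s}<\infty$ and the following holds. The patch has positive distance from $\R\times\{0\}$ for $t<T$, and at time $T$ its boundary touches both itself and $\R\times\{0\}$ at the origin.
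\end{theorem}

\section{Proof of Theorem \ref{T1}}

\subsection{The Set-Up}

Let
\[
\gamma:=1-2\alpha\in(-1,1),\qquad\beta:=1+\gamma,\qquad\Lambda:=\{2k+(2-\gamma)l\,:\,k,l\in\mathbb N_0\}.
\]
The set $\Lambda$ is discrete and closed under addition. After increasing $s$ slightly, we may assume that
\begin{equation}\label{nonres}
(s-1)\lambda+\gamma\notin\mathbb Z\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.
\end{equation}
The condition $s<s_\alpha$ means that $s\gamma<1$, so we can define
\[
b:=\frac1{1-s\gamma}>0,\qquad a:=sb,\qquad\text{and then}\qquad b=1+a\gamma.
\]
We use the backward time $\tau:=T-t$. Constants in $\lesssim$ and $\approx$ never depend on the space and time variables. We fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. After rescaling time by a constant, we have
\[
\psi(X)=\frac1{c_\alpha}\int_{\R^2}\frac{\omega(Y)}{|X-Y|^{2\alpha}}\,dY,\qquad c_\alpha:=\frac{2\sqrt\pi\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha)}.
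\]

Near the origin, $\Omega_1$ will be the set $\{f_1(x,\tau)<y<f_2(x,\tau)\}$, where $f=(f_1,f_2)$ takes values in the cone $\cC:=\{0<f_1<f_2\}$. On a graph, \eqref{1.3} reads $\partial_tf_i=\partial_x[(\psi+\Phi)(x,f_i)]$. We will write $f=\partial_xw$ and solve
\begin{equation}\label{weq}
\partial_\tau w_i+(\psi+\Phi)(x,f_i)=0\qquad(i=1,2).
\end{equation}

\subsection{The Thin-Layer System}

For $y>0$, let $g(y):=(y^\gamma-1)/\gamma$ if $\gamma\ne0$, and $g(y):=\ln y$ if $\gamma=0$. This function is increasing and strictly concave. Let $\varphi(y):=\int_0^yg(|y'|)\,dy'$ for $y\in\R$. For $f\in\cC$, write $f_\pm:=f_2\pm f_1$ and $r:=f_1/f_2$, and define
\begin{equation}\label{Q}
Q_i^0(f):=\int_{f_1}^{f_2}\big(g(f_i+y)-g(|f_i-y|)\big)\,dy,\qquad Q_i(f):=Q_i^0(f)-\frac\sigma\beta f_i^\beta.
\end{equation}
Here $\sigma:=0$ if $\gamma<\frac23$. If $\gamma\ge\frac23$, then $\sigma>0$ is a small constant chosen below, and the last term will come from the third patch. Explicitly,
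\[
Q_1^0=\varphi(f_+)-\varphi(f_-)-\varphi(2f_1),\qquad Q_2^0=\varphi(2f_2)-\varphi(f_+)-\varphi(f_-).
\]
We will see that the leading part of \eqref{weq} is
\begin{equation}\label{thin}
\partial_\tau f+\partial_xQ(f)=0.
\end{equation}

The map $Q$ is homogeneous of degree $\beta$, so its Jacobian $A=A(f)$ satisfies $Af=\beta Q$. Its entries are $A_{12}=-A_{21}=G:=g(f_+)-g(f_-)>0$ and
\begin{align*}
A_{11}&=g(f_+)+g(f_-)-2g(2f_1)-\sigma f_1^\gamma,\\
A_{22}&=2g(2f_2)-g(f_+)-g(f_-)-\sigma f_2^\gamma.
\end{align*}
Let $V:=\frac12\operatorname{tr}A$ and
\[
W:=2g(f_+)-g(2f_1)-g(2f_2)+\frac\sigma2(f_2^\gamma-f_1^\gamma),
\]
which is positive by concavity of $g$. Then $A_{22}-A_{11}=2(G-W)$, and therefore
\begin{align}
\Delta(\nu,f)&:=\det(\nu-A(f))=(\nu-V)^2+W(2G-W),\label{Delta}\\
D(f)&:=\frac{\beta Q_1}{f_1}-\frac{\beta Q_2}{f_2}=G\frac{(1-r)^2}r+2W>0.\label{D}
\end{align}

\begin{lemma}\label{L1}
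There is $r_0\in(0,1)$, and a choice of $\sigma>0$ when $\gamma\ge\frac23$, such that the following hold.
\begin{enumerate}
\item[(a)] $W<2G$ when $r\ge r_0$, and $\Delta(\nu,f)>0$ when $\nu\le0$ or $r\ge r_0$.
\item[(b)] $Q_1,Q_2>0$ when $r$ is close to $0$.
\item[(c)] If $\sigma>0$, then $Q_2<0$ and $Q_2-Q_1<0$ when $r$ is close to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we can take $f_2=1$. As $r\to1$, we have $W\to0$ while $G$ stays away from $0$. This gives $r_0$. By \eqref{Delta}, $\Delta>0$ wherever $W<2G$. Since also $\Delta=(A_{11}-\nu)(A_{22}-\nu)+G^2$, part (a) follows once we show
\begin{equation}\label{impl}
W\ge2G\quad\Longrightarrow\quad A_{11}>0\text{ and }A_{22}>0.
\end{equation}
Let $\sigma=0$ first. Then $A_{22}>0$ always. The inequality $W\ge2G$ means that $2g(f_-)\ge g(2f_1)+g(2f_2)$, so it gives $f_->2f_1$ and hence $A_{11}>0$. If $\gamma>0$, all these functions are continuous in $r\in[0,1]$, and \eqref{impl} holds on this closed interval when $\sigma=0$. By compactness, it also holds for small $\sigma>0$.

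Part (b) is clear from \eqref{Q} when $\sigma=0$. For $\gamma>0$ and $r\to0$, we have $Q_1/f_1\to2/\gamma$ and $Q_2\to\frac{2^\beta-2}{\beta\gamma}-\frac\sigma\beta$, which is positive for small $\sigma$. Finally, as $r\to1$ we have $Q_2\to-\sigma/\beta$ and $(Q_2-Q_1)/f_-\to-\sigma$, because $Q_2^0-Q_1^0=\varphi(2f_2)+\varphi(2f_1)-2\varphi(f_+)=O(f_-^2)$.
\end{proof}

\subsection{The Self-Similar Profile}

Since $b=1+a\gamma$, the function $\tau^aF(\xi)$ with $\xi:=x\tau^{-b}$ solves \eqref{thin} exactly when
\begin{equation}\label{ODE}
(b\xi-A(F))F'=aF.
\end{equation}
An equivalent form is
\begin{equation}\label{cons}
(b\xi F-Q(F))'=(a+b)F.
\end{equation}
We write $\jx:=(1+\xi^2)^{1/2}$.

\begin{lemma}\label{L2}
There is a smooth solution $F:\R\to\cC$ to \eqref{ODE} such that $F_1\approx F_2-F_1\approx\jx^s$ and, for each $k\ge0$,
\[
|\partial_\xi^kF|\lesssim\jx^{s-k},\qquad\big|\partial_\xi^k(b\xi-A(F))^{-1}\big|\lesssim\jx^{-1-k}.
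\]
\end{lemma}

\begin{proof}
Solve \eqref{ODE} with $F(0)=(r_0,1)$ on the maximal interval $(\xi_-,\xi_+)$ on which $F\in\cC$ and $\Delta:=\Delta(b\xi,F)>0$. Below, $r,Q,V,\dots$ are evaluated at $F(\xi)$. From $(b\xi-A)^{-1}=(b\xi-2V+A)/\Delta$ and $AF=\beta Q$ we get
\begin{equation}\label{logs}
\frac{F_i'}{F_i}=\frac a\Delta\Big(b\xi-2V+\frac{\beta Q_i}{F_i}\Big),\qquad\frac{r'}r=\frac{aD}\Delta>0.
\end{equation}
Thus $r\ge r_0$ for $\xi\ge0$. By Lemma \ref{L1}(a), the solution continues as long as $F$ stays in a compact subset of $\cC$. The first two steps show that $r$ stays away from $0$ and $1$. They allow $\xi_\pm$ to be finite or infinite.

\smallskip
{\it Step 1.} Suppose that $r\to0$ as $\xi\to\xi_-$, and put $h:=F_1$ and $q:=Q_1$. Or suppose that $\sigma>0$ and $r\to1$ as $\xi\to\xi_+$, and put $h:=F_2-F_1$ and $q:=Q_2-Q_1$. In both cases $h/F_2\to0$. By Lemma \ref{L1}(b,c), we have $\xi q<0$ and $\xi Q_2<0$ between some $\xi_1\ne0$ and the endpoint in question. We work on this interval. By \eqref{cons}, the functions
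\[
Y_2:=b|\xi|F_2+|Q_2|,\qquad Y:=b|\xi|h+|q|
\]
have derivatives $(a+b)F_2$ and $(a+b)h$ with respect to $|\xi|$. The first of these is at most $(1+s)Y_2/|\xi|$. So $Y_2\lesssim|\xi|^{1+s}$, and $F_2\lesssim|\xi|^s$.

Fix $\kappa\in(\max\{\gamma,0\},1/s)$. For each $\epsilon>0$ we have
\begin{equation}\label{qb}
|q|\le\epsilon+C_\epsilon h(1+F_2)^\kappa.
\end{equation}
If $\gamma>0$, this holds because $|A(f)|\lesssim f_2^\gamma$ on $\cC$ and $q$ vanishes when $h=0$. If $\gamma\le0$, then $h=F_1$ and
\[
0<q=\int_0^{2h}\big(g(F_2-F_1+y)-g(y)\big)\,dy\le2hg(2F_2)-\varphi(2h),
\]
while $-\varphi(2h)\le\epsilon+C_\epsilon h$.

Take $\epsilon:=Y(\xi_1)/2$. Then $0<Y-\epsilon\le h(b|\xi|+C|\xi|^{s\kappa})$, so
\[
\frac{d}{d|\xi|}\ln(Y-\epsilon)\ge\frac{a+b}{b|\xi|+C|\xi|^{s\kappa}}\ge\frac{1+s}{|\xi|}-C'|\xi|^{s\kappa-2}.
\]
Since $s\kappa<1$, we obtain $Y-\epsilon\gtrsim|\xi|^{1+s}$. Hence $h\gtrsim|\xi|^s\gtrsim F_2$, a contradiction.

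\smallskip
{\it Step 2.} Suppose that $\sigma=0$ and $d:=1-r\to0$ as $\xi\to\xi_+$. Let $Z:=d\,(2F_2)^\gamma$. Taylor expansion gives
\[
V=Z(1+o(1)),\qquad W=\tfrac{1-\gamma}4\,dZ(1+o(1)),
\]
and
\begin{equation}\label{F2}
\frac{\beta Q_2}{F_2}-2V=-Gr-A_{11}=Gd-2\big(g(F_1+F_2)-g(2F_1)\big)=Gd-Z(1+o(1)).
\end{equation}
In both cases below we show that $(\ln d)'$ is integrable near $\xi_+$, which is a contradiction.

Let $\gamma\le0$. Then $GF_2^{-\gamma}\to\infty$ and $dGF_2^{-\gamma}\to0$. By \eqref{logs} and \eqref{F2}, $F_2$ increases near $\xi_+$, so $F_2^\gamma$ is bounded there. It follows that $V\to0$ and $D\lesssim d$. Also $\Delta\ge(b\xi-V)^2\gtrsim\xi^2$, so $|(\ln d)'|\lesssim\xi^{-2}$.

Let $0<\gamma<\frac23$. Now $Gd=Z(\gamma^{-1}+o(1))$, so \eqref{D}, \eqref{logs} and \eqref{F2} give
\begin{align*}
(\ln d)'&=-\frac a\Delta\,Z\Big(\frac1\gamma+\frac{1-\gamma}2+o(1)\Big),\\
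(\ln F_2)'&=\frac a\Delta\Big(b\xi+Z\Big(\frac1\gamma-1+o(1)\Big)\Big),\\
(\ln Z)'&=\frac{a\gamma}\Delta\Big(b\xi-Z\Big(\frac1{\gamma^2}-\frac{1-\gamma}{2\gamma}+o(1)\Big)\Big).
\end{align*}
The inequality $\frac1{\gamma^2}-\frac{1-\gamma}{2\gamma}>2$ is equivalent to $(2-3\gamma)(1+\gamma)>0$, so it holds. Since $\Delta\ge b\xi(b\xi-2V)$, near $\xi_+$ we obtain
\[
(\ln Z)'\le\frac{a\gamma(b\xi-2V)}\Delta\le\frac{s\gamma}\xi.
\]
Thus $Z\lesssim\xi^{s\gamma}$. Moreover $W(2G-W)\approx Z^2$, so $\Delta\gtrsim\xi^2$ by \eqref{Delta}. Hence $|(\ln d)'|\lesssim\xi^{s\gamma-2}$, which is integrable.

\smallskip
{\it Step 3.} We now know that $r$ stays in a compact subset of $(0,1)$. Let $m:=F_2^\gamma$, so that $A(F)=mA(r,1)$. By Lemma \ref{L1}(a), homogeneity in $(\xi,m)$, and compactness,
\[
\Delta\approx\xi^2+m^2,\qquad D\approx m.
\]
So \eqref{logs} gives $|(\ln F_2)'|\lesssim(|\xi|+m)^{-1}$. This shows that $\xi_\pm=\pm\infty$. It also shows that $|m'|\lesssim1$, so $m\lesssim\jx$. Since $\ln r$ is bounded, the second equation in \eqref{logs} yields $\int_{|\xi|>1}m\xi^{-2}\,d\xi<\infty$. For $|\xi|>1$, the first equation reads
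\[
(\ln F_i)'=\frac s\xi+O(m\xi^{-2}).
\]
Therefore $F_i\approx\jx^s$, $m\approx\jx^{s\gamma}$, and $\Delta\approx\jx^2$. This proves both estimates for $k=0$. The others follow by induction, differentiating $F'=a(b\xi-A(F))^{-1}F$.
\end{proof}

\subsection{Asymptotic Expansions}

Let
\[
\rho=\rho(x):=(x^2+\tau^{2b})^{1/2}=\tau^b\jx,\qquad\eps:=\rho^{s-1}.
\]
We usually suppress the dependence on $\tau$. All functions below are smooth for $\tau>0$. We use three classes of functions, which may be vector valued.
\begin{itemize}
\item $\cH^\mu$ consists of the finite sums of terms $\rho^\mu(\ln\rho)^kP(\xi)$, where $|P^{(j)}|\lesssim\jx^{-j}$ for all $j\ge0$.
\item $\cO^\mu$ consists of the functions, defined for small $|x|$ and $\tau$, with $|\partial_x^jh|\lesssim\rho^{\mu-j}$ for all $j\ge0$.
\item $\cB$ consists of the functions of $(x,\tau)$ or $(x,y,\tau)$ whose spatial derivatives of every order $j\ge0$ are bounded uniformly in $\tau$.
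\end{itemize}
We have $\partial_x\cH^\mu\subseteq\cH^{\mu-1}$, $\cH^\mu\cH^{\mu'}\subseteq\cH^{\mu+\mu'}$, and $\cH^\mu\subseteq\cO^{\mu'}$ for $\mu'<\mu$. By Lemma \ref{L2},
\[
f^0:=\tau^aF(\xi)\in\cH^s\cap\cO^s,\qquad f_1^0\approx f_2^0-f_1^0\approx\rho^s.
\]

A \emph{series of order $\mu$} is a formal sum $\hat h=\sum_{\lambda\in\Lambda}h^\lambda$ with $h^\lambda\in\cH^{\mu+(s-1)\lambda}$. We write $h\sim\hat h$ if for each $M$, all sufficiently long partial sums differ from $h$ by an element of $\cO^M$. Such expansions can be differentiated in $x$ and multiplied. By Taylor's theorem, a smooth function can be applied to an expansion of order $0$ whose leading term ranges in a compact subset of the function's domain. In each of these operations, the $\lambda$-term of the result involves only the terms with indices $\le\lambda$.

Every series is the expansion of its Borel sum
\begin{equation}\label{borel}
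h:=h^0+\sum_{\lambda>0}\chi(x/\epsilon_\lambda)\,\chi(\tau/\epsilon_\lambda^{1/b})\,h^\lambda,
\end{equation}
provided that $\epsilon_\lambda\to0$ fast enough. The sum is locally finite for $\tau>0$. If $\sum\partial_\tau h^\lambda$ is a series of order $\mu-1/b$, we can also arrange that $\partial_\tau h\sim\sum\partial_\tau h^\lambda$, because a $\tau$-derivative of the cutoff is $O(\rho^{-1/b})$.

Fix $c\in(0,\frac18)$ so small that
\begin{equation}\label{c}
|f^0(x')-f^0(x)|\le\tfrac14\min\{f_1^0(x),f_2^0(x)-f_1^0(x)\}\quad\text{for }|x'-x|\le2c\rho(x).
\end{equation}
Let $\chi_0(\zeta):=\chi(\zeta/c)$ and $k_0(x,x'):=1-\chi_0((x'-x)/\rho(x))$. On the support of $k_0$ we have
\begin{equation}\label{supp}
|x-x'|\gtrsim\rho(x)+\rho(x'),\qquad|\partial_x^jk_0|\lesssim|x-x'|^{-j}.
\end{equation}
For a small $\delta>0$ and for $p>1$, define on $\{\rho\le\delta/4\}$
\[
T_ph(x):=\int\chi(x'/\delta)\,k_0(x,x')\,|x-x'|^{-p}h(x')\,dx'.
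\]

\begin{lemma}\label{L3}
(a) If $M\ge p$ and $|h|\lesssim\rho^M$, then the $x$-derivatives of $T_ph$ of orders up to $M-p$ are bounded.

(b) If $\mu>0$ and $\mu-p\notin\mathbb Z$, there is a linear map $\hat T_p:\cH^\mu\to\cH^{\mu-p+1}$, independent of $\delta$, such that $T_ph-\hat T_ph\in\cB$ for all $h\in\cH^\mu$.
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{supp}. For (b), let $L\ge0$ be the least integer greater than $\mu-p+1$. Let $t_L(x,x')$ be the Taylor polynomial of $x\mapsto|x-x'|^{-p}$ at $x=0$ of degree $L-1$, with $t_0:=0$. Define
\[
\hat T_ph(x):=\int_\R\Big[k_0(x,x')|x-x'|^{-p}-\big(1-\chi(x'/\tau^b)\big)t_L(x,x')\Big]h(x')\,dx'.
\]
In $h(x')$, write $\ln\rho(x')=\ln\rho(x)+\ln\frac{\rho(x')}{\rho(x)}$. This expresses $\hat T_ph$ as a polynomial in $\ln\rho(x)$ whose coefficients are homogeneous of degree $\mu-p+1$ in $(x,\tau^b)$. It remains to bound their $j$-th derivatives by $C\rho^{\mu-p+1-j}$.

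For $|x'|\ge4\rho$, the $j$-th derivative of the bracket is $O(\rho^{L-j}|x'|^{-p-L})$, and $\mu-p-L<-1$. For $|x'|\le4\rho$, the first term in the bracket has $j$-th derivative $O(\rho^{-p-j})$, and $\mu>0$. The second term is supported in $|x'|\ge\tau^b$ and consists of multiples of $x^l(x')^{-l}|x'|^{-p}$ with $\mu-p-l>-1$. In each case the integral has the required bound, and powers of $\ln\frac{\rho(x')}{\rho(x)}$ do not affect this.

Finally,
\begin{align*}
T_ph-\hat T_ph={}&\int\chi(x'/\delta)\big(1-\chi(x'/\tau^b)\big)t_L\,h\,dx'\\
&-\int\big(1-\chi(x'/\delta)\big)\big(|x-x'|^{-p}-t_L\big)h\,dx'.
\end{align*}
The same inequalities for the exponents show that the first integral is a polynomial in $x$ with bounded coefficients, and that the second is in $\cB$.
\end{proof}

\subsection{Expanding the Stream Function}

Let $K(z,y):=\int_0^y(z^2+\eta^2)^{-\alpha}\,d\eta$. This function is even in $z$, odd in $y$, and homogeneous of degree $\gamma$. The two filaments, cut off by $\chi(x'/\delta)$, have the stream function
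\begin{equation}\label{psi*}
\psi_*(x,y):=\frac1{c_\alpha}\sum_{j=1,2}\sum_\pm(-1)^{j+1}\int\chi(x'/\delta)\,K\big(x-x',y\pm f_j(x')\big)\,dx',
\end{equation}
which is odd in $y$.

\begin{lemma}\label{L4}
Let $\hat f=\sum f^\lambda$ be a series of order $s$ with leading term $f^0$. There is a series $\hat E[\hat f]$ of order $s\beta$ whose leading term is zero and whose $\lambda$-term depends only on the $f^{\lambda'}$ with $\lambda'<\lambda$, with the following property. If $f\sim\hat f$ on $\{|x|\le2\delta\}$, then near the origin there is $\Phi_*\in\cB$, odd in $y$, such that
\[
(\psi_*-\Phi_*)(x,f_i(x))\sim Q_i^0(\hat f)+\hat E_i[\hat f]\qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
We take $\rho$ small and split $\psi_*=\psi_{\rm near}+\psi_{\rm far}$ by inserting $1-k_0$ and $k_0$ into \eqref{psi*}.

\smallskip
{\it Step 1: the near part.} At $y=f_i(x)$, the four integrals in $\psi_{\rm near}$ have the form $\rho^\beta I$, where
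\[
I:=\int\chi_0(\zeta)K(\zeta,\eps U(\zeta))\,d\zeta,\qquad U(\zeta):=\rho^{-s}\big(f_i(x)\pm f_j(x+\rho\zeta)\big).
\]
Each $U$, together with its $\zeta$-derivatives, lies in $\cO^0$ and has an expansion of order $0$, uniformly for $|\zeta|\le2c$. By \eqref{c}, three of the four functions $U$ are bounded away from zero. The fourth vanishes at $\zeta=0$.

Consider one of the first three. By oddness we may assume that $U>0$. We start from the Mellin--Barnes formula
\[
(1+X)^{-\alpha}=\frac1{2\pi i}\int_{\operatorname{Re}q=q_0}\frac{\Gamma(-q)\Gamma(\alpha+q)}{\Gamma(\alpha)}X^q\,dq\qquad(X>0,\ -\alpha<q_0<0).
\]
Choose $-\min\{\alpha,\frac12\}<q_0<\min\{0,\frac\gamma2\}$. Integration in $\eta$ and $\zeta$ then gives
\[
I=\frac1{2\pi i}\int_{\operatorname{Re}q=q_0}N(q)J(q)\,\eps^{2q+1}\,dq,
\]
where
\[
N(q):=\frac{\Gamma(-q)\Gamma(\alpha+q)}{\Gamma(\alpha)(2q+1)},\qquad J(q):=\int\chi_0\,U^{2q+1}|\zeta|^{\gamma-1-2q}\,d\zeta.
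\]
Integration by parts continues $J$ meromorphically, with at most simple poles at $\frac\gamma2+\mathbb N_0$ and residue $-U(0)^\beta$ at $\frac\gamma2$. Away from the poles, $J$ and each $(\rho\partial_x)^lJ$ grow at most polynomially in vertical strips, uniformly in $(x,\tau)$. The function $N$ decays exponentially there, and its poles to the right of $q_0$ are the points of $\mathbb N_0$. We can therefore move the contour to any line $\operatorname{Re}q=q_1>q_0$ free of poles. The new integral is in $\cO^{(s-1)(2q_1+1)}$.

If $\gamma\ne0$, then $N(\frac\gamma2)=-\frac{c_\alpha}{\beta\gamma}$, so the poles $0$ and $\frac\gamma2$ contribute
\[
\eps J(0)-\frac{c_\alpha}{\beta\gamma}(\eps U(0))^\beta.
\]
If $\gamma=0$, then $c_\alpha=2$, and the double pole at $0$ contributes
\[
-2\eps U(0)\ln(\eps U(0))+C\eps U(0)+\eps\int\chi_0\frac{U-U(0)}{|\zeta|}\,d\zeta
\]
with a constant $C$. In both cases the contribution equals
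\begin{equation}\label{lead}
-c_\alpha\varphi(\eps U(0))+\eps\,\ell(U),
\end{equation}
where $\ell$ is a fixed linear functional with $\ell(U)=\int\chi_0U|\zeta|^{-2\alpha}d\zeta$ whenever $U(0)=0$. Every other pole contributes finitely many terms
\begin{equation}\label{higher}
\eps^p(\ln\eps)^l\,\big\langle\text{a fixed distribution},\ \chi_0U^p(\ln U)^{l'}\big\rangle,\qquad p\in\{1+2n,\ \beta+2n\},\quad n\ge1.
\end{equation}

For the fourth function, write $U=\zeta\tilde U$. Then $K(\zeta,\eps U)=\zeta|\zeta|^{-2\alpha}K(1,\eps\tilde U)$. Taylor expansion of the smooth odd function $K(1,\cdot)$ gives \eqref{lead} again. It is followed by multiples of $\eps^p\int\chi_0\zeta|\zeta|^{-2\alpha}\tilde U^p\,d\zeta$ with $p=3,5,\dots$, and by remainders of arbitrarily high order.

The sum of the four functions $U$ with the signs $(-1)^{j+1}$ vanishes identically. So all terms linear in $U$ cancel. Since $\rho^\beta\varphi(y/\rho)-\varphi(y)$ is linear in $y$, the terms \eqref{lead} contribute exactly
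\[
\sum_{j}\sum_\pm(-1)^j\varphi(f_i(x)\pm f_j(x))=Q_i^0(f(x))
\]
to $\psi_{\rm near}(x,f_i(x))$. Each remaining term, such as \eqref{higher}, contributes $\rho^{s\beta}\eps^{p-\beta}$ times a function with an expansion of order $0$. Here $p-\beta\in\Lambda\setminus\{0\}$.

\smallskip
{\it Step 2: the far part.} For $n\ge1$ we have $|\partial_z^l\partial_y^nK(z,y)|\lesssim|z|^{\gamma-n-l}$. So \eqref{supp} gives $|\partial_x^l\partial_y^n\psi_{\rm far}|\lesssim\rho^{\beta-n-l}$ for $n\ge2$. Let $B_n(x):=\partial_y^n\psi_{\rm far}(x,0)/n!$, which vanishes for even $n$. Then for $M\ge2$,
\begin{equation}\label{tay}
\psi_{\rm far}(x,f_i(x))-\sum_{n<M}B_nf_i^n\in\cO^{\beta+(s-1)M}.
\end{equation}

Fix an odd $n$. With $z=x-x'$, we have $\partial_y^nK(z,\pm f_j)=|z|^{\gamma-n}(\partial_y^nK)(1,f_j/|z|)$, and $(\partial_y^nK)(1,\cdot)$ is smooth and even. We expand it at $0$. The constant terms for $j=1,2$ cancel, and we obtain
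\[
B_n=\sum_{m=1}^{M-1}c_{nm}T_{n+2m-\gamma}\big(f_1^{2m}-f_2^{2m}\big)+R_{n,M}
\]
with constants $c_{nm}$. By \eqref{supp}, $|f_j(x')|/|z|\lesssim|z|^{s-1}$. Hence the $l$-th $x$-derivative of the integrand in $R_{n,M}$ is $O(|z|^{\gamma-n-l+2M(s-1)})$, and $R_{n,M}$ has bounded derivatives of orders up to $2M(s-1)-n$.

The terms of $\hat f_1^{2m}-\hat f_2^{2m}$ lie in $\cH^\mu$ with $\mu=2ms+(s-1)\lambda$. For $p=n+2m-\gamma$ we have
\[
\mu-p=(s-1)(2m+\lambda)+\gamma-n,
\]
which is not an integer by \eqref{nonres}. So Lemma \ref{L3}(b) defines, term by term, a series
\[
\hat B_n:=\sum_{m\ge1}c_{nm}\hat T_{n+2m-\gamma}\big(\hat f_1^{2m}-\hat f_2^{2m}\big).
\]
Let $B_n^\flat$ be its Borel sum. By Lemma \ref{L3} and the bound on $R_{n,M}$, for any $l$ we can write $B_n-B_n^\flat$ as a finite sum of functions with bounded derivatives up to order $l$. Thus $B_n-B_n^\flat\in\cB$. Define
\[
\Phi_*(x,y):=\sum_{n\text{ odd}}y^n\chi(y/\epsilon_n)\,(B_n-B_n^\flat)(x).
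\]
We let $\epsilon_n\to0$ so fast that the series converges with all spatial derivatives uniformly in $\tau$, and with all derivatives locally uniformly in $\tau>0$. Then $\Phi_*\in\cB$ is odd in $y$, and \eqref{tay} gives
\[
(\psi_{\rm far}-\Phi_*)(x,f_i(x))\sim\sum_{n\text{ odd}}\hat f_i^n\hat B_n.
\]
The $(n,m)$ summand on the right is $\rho^{s\beta}\eps^{n+2m-\beta}$ times a series of order $0$, and $n+2m-\beta\in\Lambda\setminus\{0\}$.

\smallskip
Let $\hat E[\hat f]$ collect all contributions from both steps other than $Q^0$. Each of them is $\rho^{s\beta}\eps^{\lambda_0}$, for some $\lambda_0\in\Lambda\setminus\{0\}$, times a series of order $0$ whose $\lambda$-term involves only the $f^{\lambda'}$ with $\lambda'\le\lambda$. Only finitely many have $\lambda_0$ below any given bound. This proves the lemma.
\end{proof}

\subsection{Solving to All Orders}

\begin{lemma}\label{L5}
For any $\mu\in\R$ and $E\in\cH^{\mu-1/b}$, there is $w\in\cH^\mu$ with $\partial_\tau w+A(f^0)\partial_xw=E$.
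\end{lemma}

\begin{proof}
Write $E=\rho^{\mu-1/b}\sum_{k=0}^n(\ln\rho)^kE_k(\xi)$, and look for $w=\rho^\mu\sum_{k=0}^n(\ln\rho)^kP_k(\xi)$. We have $A(f^0)=\tau^{b-1}A(F)$. The operator $\tau\partial_\tau+\tau^bA(F)\partial_x$ sends $P(\xi)$ to $-(b\xi-A(F))P'$, and it sends $\ln\rho$ to the matrix $S:=\jx^{-2}(b+\xi A(F))$. So, with $P_{n+1}:=0$, we need
\[
P_k'=(b\xi-A(F))^{-1}\big(\mu SP_k+(k+1)SP_{k+1}-\jx^{-1/b}E_k\big).
\]
By Lemma \ref{L2} and $s\gamma=1-1/b$, the coefficients and the source of this linear system are smooth on $\R$, with $j$-th derivatives $O(\jx^{-1-j-\min\{2,1/b\}})$. In particular they are integrable. The solution with all $P_k(0)=0$ is therefore bounded, and differentiating the system gives $|P_k^{(j)}|\lesssim\jx^{-j}$.
\end{proof}

We now find a series $\hat w=\sum w^\lambda$ of order $s+1$ such that $\hat f:=\partial_x\hat w$ satisfies
\begin{equation}\label{formal}
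\partial_\tau\hat w+Q(\hat f)+\hat E[\hat f]=0.
\end{equation}
Note that $s+1-1/b=s\beta$. Let
\[
w^0:=\frac{\tau^{a+b}}{a+b}\big(b\xi F-Q(F)\big)\in\cH^{s+1}.
\]
By \eqref{cons}, $\partial_xw^0=f^0$ and $\partial_\tau w^0=-Q(f^0)$. For $\lambda>0$, the $\lambda$-term of \eqref{formal} has the form
\[
\partial_\tau w^\lambda+A(f^0)\partial_xw^\lambda=E^\lambda\in\cH^{s\beta+(s-1)\lambda}.
\]
By Lemma \ref{L4}, $E^\lambda$ depends only on the $w^{\lambda'}$ with $\lambda'<\lambda$. So Lemma \ref{L5} gives all the $w^\lambda$ inductively, and the equation shows that $\partial_\tau w^\lambda\in\cH^{s\beta+(s-1)\lambda}$.

Let $w$ be the Borel sum \eqref{borel} of $\hat w$, chosen so that also $\partial_\tau w\sim\partial_\tau\hat w$, and let $f:=\partial_xw$. If $\delta$ and $T$ are small, then for $|x|\le4\delta$ and $0<\tau\le T$ we have
\begin{equation}\label{final}
f_1\approx f_2-f_1\approx\rho^s,\qquad f\in\cO^s,\qquad\partial_\tau w\in\cO^{s\beta}.
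\end{equation}

\subsection{The Patches and the External Flow}

On $\delta\le|x|\le4\delta$, \eqref{final} shows that $w(\cdot,\tau)$ converges to some $w(\cdot,0)$ as $\tau\to0$, at the rate $O(\tau)$ in every $C^k$. There we replace $w$ by
\[
w(x,0)+\chi(x/\delta)\big(w(x,\tau)-w(x,0)\big),
\]
and again put $f:=\partial_xw$. After decreasing $T$, both \eqref{final} and the expansions still hold, and $w$ is now independent of $\tau$ for $|x|\ge2\delta$.

Join the graphs of $f_1$ and $f_2$ over $[-3\delta,3\delta]$ by two fixed arcs in $\{|x|\ge3\delta,\ y>0\}$, so that they form a smooth simple closed curve. Let $\Omega_1(t)$ be its interior and $\Omega_2(t)$ the mirror image, with $\theta_1=1=-\theta_2$. If $\sigma>0$, let $\theta_3:=\sigma\gamma$. In that case let $\Omega_3\subseteq\{y>0\}$ be a fixed smooth bounded simply connected domain that contains $[-R,R]\times(0,R]$, where $R$ is so large that $\Omega_1(t)\subseteq B_{R/2}(0)$ for all $t$.

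The boundaries are pairwise disjoint for $t<T$, and by \eqref{final},
\[
\operatorname{dist}(\partial\Omega_1(t),\partial\Omega_2(t))=2\min_{\partial\Omega_1(t)}y\approx\tau^a.
\]
The bounds $|\partial_x^jf|\lesssim\rho^{s-j}$ and $\rho\ge|x|$ show that $f$ is bounded in $C^s$ uniformly in $\tau$. Hence $\sup_{t<T}\|\Omega(t)\|_{C^s}<\infty$.

It remains to construct $\Phi$. Define $H$ on the union of the boundaries to be $\mp\partial_\tau w_i$ on the graph of $\pm f_i$, and zero on the remaining, stationary, parts. By \eqref{weq} and its reflection, \eqref{1.3} holds as soon as
\begin{equation}\label{goal}
\psi+\Phi=H\qquad\text{on }\bigcup_n\partial\Omega_n(t).
\end{equation}
We first achieve this near the origin, and then away from it.

If $\sigma>0$, then $\gamma\in(0,1)$ and $\int_\R[(z^2+y^2)^{-\alpha}-|z|^{-2\alpha}]\,dz=-c_\alpha|y|^\gamma/\gamma$. By the divergence theorem, the $y$-derivative of the stream function of $\theta_3\mathbf 1_{\Omega_3}$ is therefore $-\sigma|y|^\gamma$ plus a smooth function near the origin. This stream function is also smooth along the axis, by \eqref{bdry} below. The parts of $\Omega_1$ and $\Omega_2$ omitted from \eqref{psi*} lie in $\{|x|\ge\delta\}$. So in all cases, near the origin,
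\[
\psi=\psi_*-\frac\sigma\beta\sgn(y)|y|^\beta+\psi_{\rm reg},\qquad\psi_{\rm reg}\in\cB.
\]
Take $\Phi_*$ from Lemma \ref{L4}. That lemma and \eqref{formal} show that
\[
R_i:=\partial_\tau w_i+(\psi-\psi_{\rm reg}-\Phi_*)(x,f_i(x))\in\cO^M\qquad\text{for every }M.
\]
Let
\[
\Phi_\flat(x,y):=-y\left(\frac{R_1}{f_1}\,\frac{f_2^2-y^2}{f_2^2-f_1^2}+\frac{R_2}{f_2}\,\frac{y^2-f_1^2}{f_2^2-f_1^2}\right).
\]
This function is odd in $y$ and equals $-R_i$ at $y=f_i(x)$. By \eqref{final}, it is a polynomial in $y$ whose coefficients lie in every $\cO^M$, so $\Phi_\flat\in\cB$ near the origin. Put
\[
\Phi_{\rm in}:=\Phi_\flat-\Phi_*-\psi_{\rm reg}\in\cB.
\]
Then $\psi+\Phi_{\rm in}$ is odd in $y$ and equals $-\partial_\tau w_i$ on the graph of $f_i$. After decreasing $T$ once more, $\Phi_{\rm in}$ thus satisfies \eqref{goal} in some fixed ball $B_{4\delta'}(0)$. This includes the flat part of $\partial\Omega_3$, where both sides vanish.

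Outside $B_{\delta'/2}(0)$, the boundaries are smooth and separated uniformly in $\tau$. The divergence theorem gives
\begin{equation}\label{bdry}
\int_{\Omega_n}\frac{dY}{|X-Y|^{2\alpha}}=\frac1{2-2\alpha}\int_{\partial\Omega_n}\frac{(Y-X)\cdot\mathbf n(Y)}{|X-Y|^{2\alpha}}\,dS(Y).
\end{equation}
If $X=z_n(\vartheta)$ and $Y=z_n(\vartheta+\eta)$ with $\eta$ small, the integrand is $|\eta|^{-2\alpha}$ times a smooth function of $(\vartheta,\eta,t)$. All other points $Y$ are at a distance from $X$ that is bounded below, and the total length of the boundaries is bounded. Hence, on the part of the boundaries outside $B_{\delta'}(0)$, the function $H-\psi$ is smooth, with all tangential derivatives bounded uniformly in $\tau$. We extend it constantly along normals and cut off in a tubular neighborhood of fixed width. This gives $\Phi_{\rm out}\in\cB$, supported in a fixed ball, that satisfies \eqref{goal} outside $B_{2\delta'}(0)$.

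Finally, let $\tilde\chi\in C_c^\infty(B_{4\delta'}(0))$ equal $1$ on $B_{3\delta'}(0)$, and set
\[
\Phi:=\tilde\chi\,\Phi_{\rm in}+(1-\tilde\chi)\,\Phi_{\rm out}.
\]
Then $\nabla^\perp\Phi$ is admissible and \eqref{goal} holds. Since $\sigma=0$ exactly when $\alpha>\frac16$, Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}

On the half-plane, the stream function is the restriction of the whole-plane stream function of the odd extension of $\omega$. For $\alpha>\frac16$, the solution constructed above is $\mathbf 1_{\Omega_1}-\mathbf 1_{\Omega_2}$, which is odd in $y$. Then $\psi$ and $H$ are odd too, so \eqref{goal} remains true when $\Phi$ is replaced by its odd part. The resulting external flow is admissible and tangent to $\R\times\{0\}$, and $\mathbf 1_{\Omega_1(t)}$ is a half-plane solution for this flow. By \eqref{final}, the patch has positive distance from $\R\times\{0\}$ for $t<T$, while both $f_1(0,\tau)$ and $f_2(0,\tau)$ tend to $0$ as $\tau\to0$. \qed

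\end{document}
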